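\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ox}{\otimes}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fl}[4]{\left\lfloor\begin{matrix}#1&#2\\#3&#4\end{matrix}\right\rfloor}
\newcommand{\ce}[4]{\left\lceil\begin{matrix}#1&#2\\#3&#4\end{matrix}\right\rceil}

\title{The classical limit of the quantum plane intertwiners\\ from a product formula}
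\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ip's theorem that the intertwiners for the tensor square of the canonical representation of the quantum plane tend to those of the $ax+b$ group. The quantum kernel equals the classical kernel times an elementary exponential and an absolutely convergent product of rational functions, and the limit is read off from this product. The argument determines exactly how $q$ may approach $1$. It also gives convergence of the transforms on test functions, and strong convergence of the unitary operators when $|q|=1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $ax+b$ group has an irreducible unitary representation $R_+$ on functions on the half line, and $R_+\ox R_+$ is decomposed by the change of variables $(x_1,x_2)\mapsto(x_1/x_2,x_1+x_2)$. After a Mellin transform, this change of variables is an integral operator whose kernel is Euler's beta function $B(x,y)$.

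The quantum plane $\cB_q$, with $q=e^{\pi ib^2}$, has an analogous representation $\cH=L^2(\R)$. Frenkel and Kim \cite{FK} decomposed $\cH\ox\cH$ by an integral transform built from the quantum dilogarithm $G_b$. Ip \cite[Theorem 5.2]{Ip} proved that the kernels of this transform and of its inverse, once normalized, Fourier transformed and rescaled, tend to the classical ones:
\begin{equation}\label{intro}
b^2\cF\fl{b\lambda}{bt}{bt_1}{bt_2}_*\longrightarrow\fl{\lambda}{t}{t_1}{t_2}_{classical},\qquad
b^2\cF\ce{b\lambda}{bt}{bt_1}{bt_2}_*\longrightarrow\ce{\lambda}{t}{t_1}{t_2}_{classical}.
\end{equation}
Here $b^2\to i0^+$, or more generally $q$ tends to $1$ from within the unit disk.

The proof in \cite{Ip} computes the classical and quantum kernels separately, from fourfold and sixfold integrals. It then degenerates each factor $G_b$ to a gamma function, using the expression of $G_b$ by two $q$-products, the modular transformation of the Dedekind eta function, and the limit of the $q$-gamma function. This degeneration is originally due to Ruijsenaars \cite[Proposition III.6]{Ru}, and it remains the usual route to Euler's beta function; see \cite[Section 2.2]{BSS}.

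The present proof uses none of these results. The kernels involve $G_b$ only through the combination $B_b(x,y)=2\pi b\,G_b(bx)G_b(by)/G_b(bx+by)$, and the definition of $G_b$ leads directly to the identity (Theorem \ref{product})
\begin{equation}\label{introprod}
\frac{B_b(x,y)}{B(x,y)}=e^{-\pi ib^2xy}\prod_{w}\left(1-\frac{xyz\,(2w+1)}{(w+1)(w+x)(w+y)(w+z)}\right),\qquad z=1-x-y,
\end{equation}
where $w=n+mb^{-2}$ with $n\ge0$, $m\ge1$. All the points $w$ recede to infinity, and the product tends to $1$, when
\begin{equation}\label{d}
d:=\operatorname{dist}\big(b^{-2},(-\infty,0]\big)\longrightarrow\infty .
\end{equation}
This is the whole limiting argument for the kernels. The kernels themselves come from a single computation, because the classical and the quantum intertwiner are given by one formula, in which only a multiplier and a phase change.

Since $|\Im b^{-2}|\le d\le|b|^{-2}$, condition \eqref{d} forces $b\to0$, and it holds whenever $e^{-2\pi i/b^2}\to0$, which is what the argument of \cite{Ip} uses. In particular it covers $b^2\to i0^+$ and every nontangential approach. It also allows $b$ to be real. For the remaining, very tangential, approaches the convergence fails (Remark \ref{sharp}).

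Several ingredients have earlier sources. Separating the row $m=0$ of the period lattice goes back to the product expansions of the double gamma function by Barnes \cite{Ba} and Shintani \cite{Sh}; see also \cite{AK}. Those expansions carry convergence factors and transcendental constants depending on $b$, and the point of \eqref{introprod} is that $B_b$ needs neither. The two integrals in Lemma \ref{ram} are known \cite{FKV,PT}. They are quoted in \cite{Ip}, and we include a proof to be self-contained. The formula of Proposition \ref{factor} occurs, before rescaling, as an intermediate step in \cite[Section 5.1]{Ip}. We reach it with a Gaussian integral in place of one of the two dilogarithm integrals used there.

Section \ref{sec:cl} puts the classical intertwiner in a convenient form. Section \ref{sec:sp} treats the function $G_b$ and proves \eqref{introprod}. Section \ref{sec:q} brings the quantum intertwiner to the same form as the classical one, and Section \ref{sec:lim} computes the kernels and takes the limit.

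\section{The Classical Intertwiner}\label{sec:cl}

Throughout, $t=t_1+t_2$. We write $\cW$ for the span of the functions $x^ne^{-Ax^2+A'x}$ with $n\in\Z_{\ge0}$, $A>0$, $A'\in\C$. It is dense in $L^2(\R)$ and stable under the Fourier transform.

In the representation $R_+$ on $L^2(\R_+,dx/x)$, the affine map with coefficients $(a,c)$ sends $g(x)$ to $e^{-icx}g(ax)$. The unitary equivalence $R_+\ox R_+\simeq L^2(\R_+,d\alpha/\alpha)\ox R_+$ sends $g(x_1,x_2)$ to
\[
F(\alpha,x)=g\Big(\frac{\alpha x}{1+\alpha},\frac{x}{1+\alpha}\Big).
\]
Let $T_0$ be this operator in the Mellin picture, that is,
\[
g=\iint x_1^{-it_1}x_2^{-it_2}f(t_1,t_2)\,dt_1dt_2,\qquad
F=\iint \alpha^{-i\lambda}x^{-it}\,T_0f(\lambda,t)\,d\lambda\,dt .
\]
With $\alpha=e^s$ we have $x_1^{-it_1}x_2^{-it_2}=x^{-it}e^{ist_2}m_0(s,t)$, where
\[
m_0(s,t)=(1+e^{-s})^{it}.
\]
Hence Fourier inversion gives, for $f\in\cW\ox\cW$,
\begin{equation}\label{T0}
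T_0f(\lambda,t)=\frac1{2\pi}\int_\R m_0(s,t)\left(\int_\R e^{is(\lambda+t_2)}f(t-t_2,t_2)\,dt_2\right)ds .
\end{equation}

\section{The Quantum Beta Function}\label{sec:sp}

\subsection{Definitions}

Let $\Re b>0$ and $Q=b+b^{-1}$. Powers and logarithms are principal. For $\Re u>0$ the series
\[
\zeta(s,u)=\sum_{n\ge0}(u+n)^{-s},\qquad \zeta_2(s,u)=\sum_{m,n\ge0}(u+nb+mb^{-1})^{-s}
\]
converge for $\Re s>2$ and continue to meromorphic functions of $s$, regular at $s=0$. We recall the classical values \cite[\S13.21]{WW}
\begin{equation}\label{lerch}
\zeta(0,u)=\tfrac12-u,\qquad \partial_s\zeta(0,u)=\log\frac{\Gamma(u)}{\sqrt{2\pi}}\qquad(u>0).
\end{equation}

\begin{Def}
The functions $S_b$ and $G_b$ are given for $0<\Re u<\Re Q$ by
\[
S_b(u)=\exp\,\partial_s\big[\zeta_2(s,u)-\zeta_2(s,Q-u)\big]_{s=0},\qquad G_b(u)=e^{\frac{\pi i}2u(u-Q)}S_b(u),
\]
and elsewhere by meromorphic continuation. We set
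\begin{equation}\label{Bb}
B_b(x,y)=2\pi b\,\frac{G_b(bx)G_b(by)}{G_b(bx+by)}=2\pi b\,e^{-\pi ib^2xy}\,\frac{S_b(bx)S_b(by)}{S_b(bx+by)},
\end{equation}
and $B_0(x,y)=B(x,y)=\Gamma(x)\Gamma(y)/\Gamma(x+y)$.
\end{Def}

As in the setting of \cite{FK,Ip}, ``$b$ is real'' will mean that $0<b<1$ and $b^2$ is irrational. For such $b$ we use the following basic properties of $G=G_b$ (see \cite[Section III.A]{Ru} and \cite{PT}). Its poles are the points $-nb-mb^{-1}$ and its zeros are the points $Q+nb+mb^{-1}$, with $m,n\ge0$, and $uG(u)\to1/2\pi$ as $u\to0$. We have $\overline{S_b(u)}=S_b(\bar u)$, and $|G|=1$ on the line $\Re u=Q/2$. Finally,
\begin{gather}
G(u+a)=(1-e^{2\pi iau})G(u)\qquad(a=b^{\pm1}),\label{shift}\\
G(u)G(Q-u)=e^{\pi iu(u-Q)},\label{refl}\\
G(u)\to\bar\zeta_b\quad(\Im u\to+\infty),\qquad G(u)\sim\zeta_be^{\pi iu(u-Q)}\quad(\Im u\to-\infty),\label{asym}
\end{gather}
where \eqref{asym} is uniform in vertical strips and $\zeta_b=e^{\frac{\pi i}4+\frac{\pi i}{12}(b^2+b^{-2})}$.

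The next lemma is the integral form of Ramanujan's summation, together with a limiting case. The method of two difference equations is a familiar one; compare \cite{PT} and \cite[Section 2.1]{FK}. We abbreviate $\int_{(\epsilon)}H(u)=\int_\R H(\epsilon+i\sigma)\,d\sigma$.

\begin{Lem}\label{ram}
Let $b$ be real and $\epsilon>0$. Then, with absolute convergence,
\begin{align}
\int_{(\epsilon)}\frac{G(u)}{G(u+c)}e^{2\pi i\beta u}&=\frac{G(c-\beta)}{G(c)G(Q-\beta)},&&0<\Re\beta<\Re c<Q-\epsilon,\label{ram1}\\
\int_{(\epsilon)}G(u)e^{2\pi i\beta u}&=\frac{\bar\zeta_b}{G(Q-\beta)},&&0<\Re\beta<Q/2-\epsilon.\label{ram2}
\end{align}
\end{Lem}

\begin{proof}
Call the two sides of \eqref{ram1} $I(\beta)$ and $J(\beta)$. By \eqref{asym} the integrand is $O(e^{-2\pi\sigma\Re\beta})$ as $\sigma\to+\infty$ and $O(e^{2\pi\sigma\Re(c-\beta)})$ as $\sigma\to-\infty$. Thus $I$ is independent of $\epsilon$ and holomorphic in $(\beta,c)$, so we may assume $\Re c>b^{-1}$.

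Let $a=b^{\pm1}$ and $0<\Re\beta<\Re c-a$. The function $G(u)e^{2\pi i\beta u}/G(u+c-a)$ is holomorphic and decays in the strip $\epsilon\le\Re u\le\epsilon+a$. Its integrals over the two edges agree, which by \eqref{shift} reads
\[
I(\beta)-e^{2\pi ia(c-a)}I(\beta+a)=e^{2\pi ia\beta}\big(I(\beta)-I(\beta+a)\big).
\]
By \eqref{shift}, $J$ satisfies the same equation, and it has no zeros or poles in $0<\Re\beta<\Re c$. So $I/J$ extends to an entire function with the incommensurable periods $b$ and $b^{-1}$, and is constant. As $\beta\to0^+$ we have $2\pi\beta I(\beta)\to1$ by \eqref{asym}, and $2\pi\beta J(\beta)\to1$ by \eqref{refl}. Hence $I=J$.

For \eqref{ram2}, take $\Re c=Q/2-\epsilon$ and let $\Im c\to+\infty$. Dominated convergence applies because $|G(u+c)|=1$ on the contour.
\end{proof}

\subsection{A product formula and its limit}

Now let $b$ be any complex number with $\Re b>0$. Let $\Lambda$ be the family of points $w=n+mb^{-2}$, indexed by the integers $n\ge0$, $m\ge1$. Since $\Re(bw)$ is at least a positive multiple of $m+n$, the sum $\sum_\Lambda|w|^{-\sigma}$ converges for $\sigma>2$.

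\begin{Thm}\label{product}
With $z=1-x-y$, we have $B_b(x,y)=e^{-\pi ib^2xy}B(x,y)P_b(x,y)$, where
\begin{equation}\label{P}
\begin{split}
P_b(x,y)&=\prod_{w\in\Lambda}\frac{w(w+x+y)(w+y+z)(w+z+x)}{(w+1)(w+x)(w+y)(w+z)}\\
&=\prod_{w\in\Lambda}\left(1-\frac{xyz\,(2w+1)}{(w+1)(w+x)(w+y)(w+z)}\right).
\end{split}
\end{equation}
\end{Thm}

\begin{proof}
The two forms of the factor agree on expanding, and the second shows that $P_b$ converges to a meromorphic function on $\C^2$. So we may assume $x,y,z>0$.

For $0\le u\le1$ put $Z(u)=\sum_\Lambda(b(w+u))^{-s}$, suppressing $s$. Splitting off the terms with $m=0$ or $n=0$, we get for $0<u<1$
\begin{equation}\label{split}
\zeta_2(s,bu)-\zeta_2(s,Q-bu)=b^{-s}\zeta(s,u)+Z(u)-Z(1-u),\qquad Z(0)-Z(1)=b^s\zeta(s,1).
\end{equation}
Denote the third difference with steps $x,y,z$ by
\[
\nabla h=h(1)-h(x+y)-h(y+z)-h(z+x)+h(x)+h(y)+h(z)-h(0).
\]
By \eqref{split}, $S_b(bx)S_b(by)/S_b(bx+by)$ is the exponential of the derivative at $s=0$ of
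\[
b^{-s}\big[\zeta(s,x)+\zeta(s,y)-\zeta(s,x+y)\big]+b^s\zeta(s,1)+\nabla Z .
\]
By \eqref{lerch}, the first term contributes the factor $B(x,y)/\sqrt{2\pi b}$ and the second contributes $1/\sqrt{2\pi b}$. A third difference is bounded by the third derivative, so the term of $\nabla Z$ indexed by $w$ is $O(|w|^{-\Re s-3})$, locally uniformly in $s$. The series for $\nabla Z$ therefore converges for $\Re s>-1$ and can be differentiated termwise at $s=0$. The term indexed by $w$ contributes $\exp(-\nabla\log b(w+\cdot\,))$, which is the factor in \eqref{P}. Now apply \eqref{Bb}.
\end{proof}

Let $d$ be as in \eqref{d}, and put $N(u)=\big(\sum_\Lambda|w+u|^{-3}\big)^{1/3}$.

\begin{Cor}\label{est}
For $d\ge1$ we have
\begin{equation}\label{bound}
|P_b(x,y)-1|\le\exp\big(3|xyz|\,N(x)N(y)N(z)\big)-1,
\end{equation}
and $N(u)^3=O(d^{-2})$ uniformly for $|u|\le d/2$. In particular, $P_b=1+O(d^{-2})$ uniformly on compact subsets of $\C^2$ as $d\to\infty$.
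\end{Cor}

\begin{proof}
We have $|w|=m|b^{-2}+n/m|\ge md$. Thus $|w+1|\ge1$ and $|2w+1|\le3|w+1|$. So \eqref{bound} follows from $|\prod(1+a_w)-1|\le\exp(\sum|a_w|)-1$ and H\"older's inequality. For $|u|\le d/2$ we have $|w+u|\ge|w|/2$, whence
\[
N(u)^3\le8\sum_{m\ge1}\sum_{n\in\Z}\max\big(md,\,|n+m\Re b^{-2}|\big)^{-3}=\sum_{m\ge1}O\big((md)^{-2}\big)=O(d^{-2}).\qedhere
\]
\end{proof}

\section{The $q$-Intertwiner}\label{sec:q}

In this section $b$ is real. The generators of $\cB_q$ act on $\cW\subset\cH$ by $Xg(x)=g(x+ib)$ and $Yg(x)=e^{2\pi bx}g(x)$. On $\cH\ox\cH$ they act by $X\ox X$ and $Y\ox X+1\ox Y$. The transform of \cite{FK} identifies $\cH\ox\cH$ with $\cM\ox\cH$, where $\cM=L^2(\R)$ is a multiplicity space. We take it in the normalization of \cite[Section 5.1]{Ip}, whose kernel is denoted there by $\lfloor\ \rfloor_*$, and write it in the variables $v_j=x-x_j$.

\begin{Def}
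For $g\in\cW\ox\cW$ and $0<\epsilon<Q/4$, let
\begin{equation}\label{U}
U_bg(\alpha,x)=\frac{\bar\zeta_b^{\,2}}{G(\frac Q2+i\alpha)}\int_{\R+i\epsilon}\int_\R\frac{e^{\pi iv_1^2+2\pi iv_1(\alpha-v_2)}}{G(Q+iv_2)}\,g(x-v_1,x-v_2)\,dv_1dv_2 .
\end{equation}
The \emph{rescaled $q$-intertwiner} is $T_b=D_b\cF U_b\cF^{-1}D_b^{-1}$, where
\[
\cF g(t_1,t_2)=\iint e^{2\pi i(t_1x_1+t_2x_2)}g(x_1,x_2)\,dx_1dx_2,\qquad D_bf(t_1,t_2)=b\,f(bt_1,bt_2).
\]
\end{Def}

The integral \eqref{U} converges absolutely by \eqref{asym}. The kernel $\lceil\ \rceil_*$ is that of the inverse transform. Thus the two quantum kernels in \eqref{intro} are the kernels of $T_b$ and $T_b^{-1}$.

\begin{Prop}\label{factor}
For $f\in\cW\ox\cW$ we have, with $t_1=t-t_2$,
\begin{equation}\label{Tb}
T_bf(\lambda,t)=\frac1{2\pi}\int_\R m_b(s,t)\left(\int_\R e^{is(\lambda+t_2)}e^{\pi ib^2(t^2-t_1^2)}f(t_1,t_2)\,dt_2\right)ds,
\end{equation}
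where
\[
m_b(s,t)=\frac{G(\frac Q2+\frac{is}{2\pi b}+ibt)}{G(\frac Q2+\frac{is}{2\pi b})}.
\]
\end{Prop}

\begin{proof}
Put $g=\cF^{-1}f$. The Fourier transform of $e^{\pi iv^2}$ is $e^{\pi i/4}e^{-\pi iv^2}$, so the integral over $v_1$ in \eqref{U} equals
\[
\frac{e^{\pi i/4}}{G(Q+iv_2)}\iint e^{-\pi iv_2^2+2\pi iv_2(\alpha+t)}\,e^{-\pi i(\alpha+t_1)^2-2\pi itx}f(t_1,t_2)\,dt_1dt_2,
\]
first for real $v_2\neq0$ and then by analytic continuation. By \eqref{refl}, the factors containing $v_2$ combine to $G(u)e^{2\pi i\beta u}$, with $u=-iv_2$ and $\beta=\frac Q2+i(\alpha+t)$.

Move $t_2$ to $\R+iQ/4$, so that $\Re\beta=Q/4$. The integral over $(v_2,t_1,t_2)$ is then absolutely convergent, and by \eqref{ram2} and \eqref{refl} the integral over $v_2$ is
\[
\frac{\bar\zeta_b}{G(Q-\beta)}=\bar\zeta_b\,e^{\pi iQ^2/4+\pi i(\alpha+t)^2}\,G(\tfrac Q2+i\alpha+it).
\]
Move $t_2$ back to $\R$, which crosses no pole. Since $\bar\zeta_b^{\,3}e^{\pi i/4+\pi iQ^2/4}=1$, we obtain
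\[
U_b\cF^{-1}f(\alpha,x)=\iint e^{-2\pi itx}\,\frac{G(\frac Q2+i\alpha+it)}{G(\frac Q2+i\alpha)}\,e^{2\pi i\alpha t_2+\pi i(t^2-t_1^2)}f(t_1,t_2)\,dt_2\,dt .
\]
Applying $\cF$ removes the integral over $t$ by Fourier inversion. Conjugating by $D_b$ and setting $s=2\pi b\alpha$ gives \eqref{Tb}.
\end{proof}

Formula \eqref{T0} is the case $b=0$ of \eqref{Tb}. In both cases $|m_b|=1$ on $\R^2$, so $T_b$ is composed of a shear, two Fourier transforms and two multipliers of modulus one. It is therefore unitary, and taking the adjoint gives, for $\phi\in\cW\ox\cW$,
\begin{equation}\label{Tinv}
\overline{T_b^{-1}\phi(t_1,t_2)}=\frac{e^{\pi ib^2(t^2-t_1^2)}}{2\pi}\int_\R m_b(s,t)\left(\int_\R e^{is(\lambda+t_2)}\,\overline{\phi(\lambda,t)}\,d\lambda\right)ds .
\end{equation}

\section{Classical Limit of the $q$-Intertwiner}\label{sec:lim}

\subsection{The kernels}

For $\Re b>0$, and also for $b=0$, define
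\begin{align*}
k_b^+(\lambda,t_1,t_2)&=\frac1{2\pi}\,e^{\pi ib^2\lambda(\lambda-2t_1)}\,B_b(i\lambda-it_1,\,-i\lambda-it_2),\\
k_b^-(\lambda,t_1,t_2)&=\frac1{2\pi}\,e^{\pi ib^2(\lambda(\lambda+2t_2)-2t_1t_2)}\,B_b(it_1-i\lambda,\,i\lambda+it_2).
\end{align*}
In terms of $p=\lambda+t_2$, the arguments of $B_b$ in $k_b^\pm$ are $(x,y)=\pm(ip-it,-ip)$.

For real $t\ne0$, let $C^+$ be a contour in the $p$-plane that passes above $0$ and below $t$. To be definite, take the graph of a smooth compactly supported function with values in $(-\frac12,\frac12)$. Let $C^-$ be its complex conjugate. At $t=0$ the two poles collide and there is no such contour.

\begin{Prop}\label{kernels}
Let $b$ be real or $b=0$, and let $f,\phi\in\cW\ox\cW$. At real points with $t\neq0$,
\begin{align}
T_bf(\lambda,t)&=\int_{\lambda+t_2\in C^+}k_b^+(\lambda,t-t_2,t_2)\,f(t-t_2,t_2)\,dt_2,\label{K+}\\
T_b^{-1}\phi(t_1,t_2)&=\int_{\lambda+t_2\in C^-}k_b^-(\lambda,t_1,t_2)\,\phi(\lambda,t_1+t_2)\,d\lambda.\label{K-}
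\end{align}
\end{Prop}

\begin{proof}
For $0<\Im p<\Im t<\frac12$ we have the absolutely convergent integral
\[
\int_\R e^{isp}m_b(s,t)\,ds=e^{\pi ib^2p(p-2t)}B_b(ip-it,-ip).
\]
For $b=0$ this is Euler's beta integral in the variable $e^{-s}$. For real $b$ it follows from \eqref{ram1} and \eqref{refl}, with $u=\frac Q2+\frac{is}{2\pi b}+ibt$, $c=-ibt$ and $\beta=-ibp$.

Let $h$ be an entire function with Gaussian decay in every horizontal strip. Moving $p$ to the line $L=\{\Im p=\frac12\Im t\}$ and applying Fubini's theorem, we get
\begin{equation}\label{one}
\int_\R m_b(s,t)\left(\int_\R e^{isp}h(p)\,dp\right)ds=\int_{L}e^{\pi ib^2p(p-2t)}B_b(ip-it,-ip)\,h(p)\,dp .
\end{equation}
The left side is holomorphic for $|\Im t|<\frac12$, since $m_b$ grows at most exponentially in $s$ and the inner integral decays faster than any exponential. When $t$ is close to a given nonzero real value, $L$ can be deformed to the contour $C^+$ for that value. Hence \eqref{one} holds for real $t\ne0$, with $C^+$ in place of $L$.

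Now apply \eqref{one} to \eqref{Tb} and \eqref{Tinv}, with $p=\lambda+t_2$. Because
\[
p(p-2t)+t^2-t_1^2=\lambda(\lambda-2t_1),
\]
the kernel is $k_b^+$ in both cases. The first case is \eqref{K+}. The second gives \eqref{K-} after conjugation: by \eqref{Bb} we have $\overline{B_b(x,y)}=e^{2\pi ib^2\bar x\bar y}B_b(\bar x,\bar y)$, so that $\overline{k_b^+(\lambda,t_1,t_2)}=k_b^-(\bar\lambda,\bar t_1,\bar t_2)$.
\end{proof}

Thus the kernels in \eqref{intro} are $\delta(t_1+t_2-t)\,k_b^\pm$ on the quantum side and $\delta(t_1+t_2-t)\,k_0^\pm$ on the classical side. This agrees with \cite[Theorem 5.1 and Proposition 2.8]{Ip}.

\subsection{The limit}

For complex $b$ the two transforms are defined, as in \cite{Ip}, by the right sides of \eqref{K+} and \eqref{K-}. We denote them by $T_b^+$ and $T_b^-$.

The contours need a word of explanation. The extra poles $x=-w$ and $y=-w$, for $w\in\Lambda$, lie in $|p|\ge d-|t|$, but they can be on the real axis, as happens for $b^2\in i\R_+$. We therefore allow $C^\pm$ to be indented in the region $|\Re p|\ge d/2$. We require only that it remain a graph of height and slope at most $M$, at distance at least $1/M$ from these poles, with $M$ independent of $b$.

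Such contours exist for large $d$, because one of the following holds:
\begin{itemize}
\item[(I)] $|\Im b^{-2}|\ge1$, and the points of $\Lambda$ are at mutual distance at least $1$;
\item[(II)] $|\Im b^{-2}|<1\le\Re b^{-2}$, and $\Re w\ge|w|/\sqrt2$ on $\Lambda$, so that the extra poles are far from the real axis.
\end{itemize}
The side on which a distant pole is passed will not matter. For $\Re b^2\ge0$ one can separate the two families of poles, as prescribed in \cite{Ip}, by raising one tail of the contour and lowering the other.

\begin{Thm}\label{main}
Let $\Re b>0$ and $d\to\infty$; for instance, let $b^2\to i0^+$.
\begin{enumerate}
\item[(a)] Uniformly on compact subsets of $\C^3$,
\[
k_b^\pm/k_0^\pm=1+O(|b|^2+d^{-2}).
\]
In particular, both limits \eqref{intro} hold.
\item[(b)] For $f\in\cW\ox\cW$, we have $T_b^\pm f\to T_0^{\pm1}f$ at every real point with $t\ne0$.
\item[(c)] If $b\to0$ through real values, then $T_b^{\pm1}\to T_0^{\pm1}$ strongly on $L^2(\R^2)$.
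\end{enumerate}
\end{Thm}

\begin{proof}
(a) By Theorem \ref{product},
\begin{equation}\label{ratio}
k_b^\pm=e^{\pi ib^2\rho_\pm}\,P_b(x,y)\,k_0^\pm,
\end{equation}
where $\rho_\pm$ is a quadratic form in $(\lambda,t_1,t_2)$ that does not depend on $b$. Apply Corollary \ref{est}.

(b) On the contour, $z=1\pm it$ is constant, so $N(z)\to0$. Moreover $N(x)$ and $N(y)$ are bounded independently of $p$ and $b$. Indeed, in case (I) the points $w+x$ are at mutual distance at least $1$ and have modulus at least $1/M$. In case (II) we have $|w+x|\ge\Re w-M\ge|w|/2$ for large $d$. The same holds for $y$. Hence \eqref{bound} and \eqref{ratio} give
\[
|k_b^\pm|\le e^{\eta(1+|p|^2)}\,|k_0^\pm|
\]
on the contour, where $\eta=\eta(b)\to0$. There $k_0^\pm$ is bounded by Stirling's formula, and $f$ has Gaussian decay. The claim follows from (a) and dominated convergence.

(c) For $f\in\cW\ox\cW$, the functions $T_b^{\pm1}f$ converge almost everywhere to $T_0^{\pm1}f$ by (b), and all of these functions have norm $\|f\|$. They therefore converge in $L^2$. Since the operators are unitary and $\cW\ox\cW$ is dense, the same holds for every $f\in L^2(\R^2)$.
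\end{proof}

\begin{Rem}\label{sharp}
The condition $d\to\infty$ is necessary for $k_b^\pm/k_0^\pm$ to tend to $1$ on compact sets. If $b\to0$ with $d$ bounded, then $\Lambda$ contains a point $w$ with $|w|\le d+1$. The pole of \eqref{P} along $x=-w$ is not cancelled, since $w+w'+1\ne0$ for all $w'\in\Lambda$. So the ratio is unbounded on a fixed compact set.

For example, let $b^{-2}=-j-i$ with $j=1,2,\dots$. Then $|q|<1$ and $q\to1$, yet every $k_b^+$ has a pole along $\lambda-t_1=1$, and $k_0^+$ has none. The approach to $q=1$ from within the disk must therefore be understood in the sense of \eqref{d}.
\end{Rem}

\begin{Rem}
The limit of a single factor $G_b$ was not needed above, but it also follows from \eqref{split}. Put $E(x)=\partial_s[Z(x)-Z(1-x)]_{s=0}$. By \eqref{lerch} and \eqref{split},
\[
S_b(bx)=(2\pi)^{-1/2}\,b^{x-1/2}\,\Gamma(x)\,e^{E(x)},
\]
and $E(x)-(x-\frac12)\log(2\pi b)$ vanishes at $x=0,\frac12,1$. The third derivative of this difference is $-2\sum_\Lambda[(w+x)^{-3}+(w+1-x)^{-3}]$, which is $O(d^{-2})$ on compact sets by Corollary \ref{est}. So the difference itself is $O(d^{-2})$, and
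\[
2\pi b\,G_b(bx)=(2\pi b^2)^xe^{-\pi ix/2}\,\Gamma(x)\,\big(1+O(|b|^2+d^{-2})\big).
\]
This recovers \cite[Theorem 3.11]{Ip}, from which the classical limit of the corepresentation is deduced in \cite[Section 6.3]{Ip}.
\end{Rem}

\end{document}
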